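# Dirichlet–Neumann extremality on graphs without self-adjointness, positivity or linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every self-adjoint Markovian realization of a graph Laplacian lies between the Dirichlet and Neumann Laplacians. We extend this theorem, and the resulting uniqueness criterion, to boundary conditions that need not be self-adjoint, positivity preserving or linear. The Dirichlet and Neumann forms agree if and only if there is exactly one realization that is contractive on $\ell^\infty$ and on one given $\ell^p$, $p<\infty$. We determine all pairs of exponents for which this equivalence holds. For self-adjoint realizations on stochastically complete graphs, contractivity on a single $\ell^s$, $s\ne2$, already forces uniqueness.

## 1. Setting and results

Let $V$ be a countable set and $m:V\to(0,\infty)$. A *graph* $(b,c)$ consists of $c:V\to[0,\infty)$ and a symmetric $b:V\times V\to[0,\infty)$ with zero diagonal and $d(x):=\sum_yb(x,y)<\infty$. Local finiteness is assumed only where stated.

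Write $\ell^s=\ell^s(V,m)$, $\langle u,v\rangle=\sum u\bar v\,m$, and $z^{\langle s\rangle}=|z|^{s-1}z$, with $0^{\langle s\rangle}=0$. Let $C_c$ denote the finitely supported functions. On $\mathcal F=\{u:\sum_yb(x,y)|u(y)|<\infty\text{ for all }x\}$, the formal Laplacian is
$$\mathcal Lu(x)=\frac1{m(x)}\Big(\sum_yb(x,y)(u(x)-u(y))+c(x)u(x)\Big).$$
Put
$$\mathcal E(u)=\frac12\sum_{x,y}b(x,y)|u(x)-u(y)|^2,\qquad \mathcal C(u)=\sum_xc(x)|u(x)|^2 .$$

The Neumann form is $Q^N=\mathcal E+\mathcal C$ on its maximal domain in $\ell^2$. The Dirichlet form $Q^D$ is the closure of its restriction to $C_c$. We have $D(Q^N)\subset\mathcal F$, and Green's formula $Q^N(u,\varphi)=\langle\mathcal Lu,\varphi\rangle$ holds for $\varphi\in C_c$. The associated operators are Markovian restrictions of $\mathcal L$ [HKLW, §§2–3]. Their resolvents are denoted by $G^N_\alpha$ and $G^D_\alpha$. We set $Q_\alpha=Q^N+\alpha\langle\cdot,\cdot\rangle$.

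### Known results

Haeseler, Keller, Lenz and Wojciechowski [HKLW, Theorem 5.2] proved that on a locally finite graph the form $Q$ of every self-adjoint Markovian restriction of $\mathcal L$ satisfies
$$Q^N\le Q\le Q^D. \tag{1}$$
Consequently, such a restriction is unique if and only if $Q^D=Q^N$. Schmidt [S] removed local finiteness. Keller, Lenz, Schmidt and Schwarz [KLSS] described the Dirichlet forms satisfying (1) through the Royden boundary; see also the survey [KLS]. All these results concern linear, self-adjoint operators whose semigroups are positivity preserving and contractive on every $\ell^s$.

Beyond this class, Bianchi, Keller, Setti and Wojciechowski [BKSW] characterize m-accretivity of the maximal Laplacian on $\ell^p$ by injectivity of the shifted operator, and on $\ell^\infty$ by stochastic completeness at infinity. These conditions are stronger than $Q^D=Q^N$. Example 1 below satisfies $Q^D=Q^N$, although $\mathcal L+1$ is injective on no $\ell^s$.

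### New results

**Definition.** Let $1\le p\le q\le\infty$ and $E=\ell^p\cap\ell^q$. A *$(p,q)$-realization* is a set $\mathcal D\subset E\cap\mathcal F$ containing $0$ with the following property. For each $\alpha>0$, the map $\mathcal L+\alpha$ is a bijection $\mathcal D\to E$, and its inverse $G_\alpha$ satisfies
$$\alpha\|G_\alpha f-G_\alpha g\|_s\le\|f-g\|_s,\qquad s\in\{p,q\}.$$
Over the reals, $\mathcal D$ may be any set, so nonlinear boundary conditions are allowed. Over the complex numbers we require $\mathcal D$ to be a linear space.

**Theorem A (energy inequality).** Let $1\le p<r<\infty$, and let $\mathcal D$ be a $(p,\infty)$-realization on an arbitrary graph. Every $u\in\mathcal D-\mathcal D$ satisfies $u^{\langle r/2\rangle}\in D(Q^N)$ and
$$\operatorname{Re}\langle\mathcal Lu,u^{\langle r-1\rangle}\rangle\ \ge\ \frac{r-p}{3pr^2}\,\mathcal E(u^{\langle r/2\rangle})+\Big(1-\frac pr\Big)\mathcal C(u^{\langle r/2\rangle}). \tag{2}$$
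If $p=1$, then
$$\operatorname{Re}\langle\mathcal Lu,u\rangle\ge\mathcal E(u)+\tfrac12\mathcal C(u). \tag{3}$$
The coefficients of $\mathcal C$ in (2) and (3) are optimal.

We do not claim that the coefficient of $\mathcal E$ in (2) is optimal.

**Theorem B (extremality).** Let $\mathcal D$ be a $(1,\infty)$-realization on an arbitrary graph. Assume one of the following:

- (a) $c=0$;
- (b) $\mathcal D+C_c\subset\mathcal D$;
- (c) $\mathcal D$ is linear and $\mathcal L$ is symmetric on it.

Then $\operatorname{Re}\langle\mathcal Lu,u\rangle\ge Q^N(u)$ for $u\in\mathcal D-\mathcal D$. Moreover, for $f\in\ell^1\cap\ell^\infty$ and $\alpha>0$,
$$Q_\alpha(G_\alpha f-G^D_\alpha f)+Q_\alpha(G_\alpha f-G^N_\alpha f)\le Q_\alpha(G^N_\alpha f-G^D_\alpha f), \tag{4}$$
$$\langle G^D_\alpha f,f\rangle\le\operatorname{Re}\langle G_\alpha f,f\rangle\le\langle G^N_\alpha f,f\rangle. \tag{5}$$

Thus every solution lies in the energy ball that has the Dirichlet and Neumann solutions as antipodal points. For self-adjoint operators, (5) is equivalent to (1), so Theorem B contains the extremality theorems of [HKLW] and [S]. By the optimality of $\frac12$ in (3), assumptions (a)–(c) cannot all be omitted.

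**Theorem C (uniqueness and its exact range).** Consider the assertion
$$\mathrm U(p,q):\qquad Q^D=Q^N\iff\text{there is exactly one $(p,q)$-realization}.$$

1. For $1\le p\le q\le\infty$, it holds for all graphs if and only if $p<q=\infty$.
2. For $1\le p<q\le\infty$, it holds for all locally finite graphs with $c=0$ if and only if $p=1$ or $q=\infty$.

In particular, suppose $Q^D=Q^N$ and $p<\infty$. Then the Dirichlet semigroup is the only strongly continuous contraction semigroup on $\ell^p$ that is $\ell^\infty$-contractive and is generated by a restriction of $-\mathcal L$. Bounds $e^{\omega t}$ on both norms may be allowed, by replacing $c$ with $c+\omega m$.

The last result drops $\ell^\infty$-contractivity. Following [HKLW], a closed non-negative form $Q$ on complex $\ell^2$ *satisfies* (C) if $C_c\subset D(Q)\subset\mathcal F$ and $Q(u,\varphi)=\langle\mathcal Lu,\varphi\rangle$ for $u\in D(Q)$, $\varphi\in C_c$. On locally finite graphs, these are the forms of all non-negative self-adjoint restrictions of $\mathcal L$ [HKLW, Theorem 3.10].

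**Theorem D (one exponent).** Let $Q$ satisfy (C), and let $L$ be its operator. Suppose that $\|e^{-tL}\|_{s\to s}\le e^{\omega t}$ for one $s\in[1,\infty]\setminus\{2\}$, some $\omega$, and all $t>0$. Then $Q=Q^D$ in each of the following cases:

- (i) the graph is stochastically complete at infinity, that is, $(\mathcal L+1)h=0$ has no nonzero bounded solution;
- (ii) $Q^D=Q^N$ and $\sum_x(m(x)+c(x))<\infty$.

Both statements fail for $s=2$, and (ii) fails without the summability assumption.

**Sources of the method.** Approximating by resolvents and discarding non-negative terms comes from [FOT, §3.3] and [HKLW]. Inequality (2) is of Stroock–Varopoulos type; for form inequalities in the symmetric case see [H]. To replace symmetry and positivity, we integrate Thorin's analytic family against harmonic measure, as in Hirschman's refinement of the three lines theorem. The use of $f|f|^{i\tau}$ in Section 6 is in the spirit of [RW].

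## 2. Preliminaries

Fix finite sets $K_n\uparrow V$. We use three elementary facts.

**(P1)** A real linear contraction on $\ell^s$ is also a contraction on complex $\ell^s$. Apply it to $\operatorname{Re}(e^{i\theta}f)$ and average the $s$-th powers over $\theta$, or take the supremum if $s=\infty$.

**(P2)** It suffices to check the definition of a realization for large $\alpha$. Indeed, suppose it holds at $\beta$, and let $0<\alpha<\beta$. Solutions in $\mathcal D$ of $(\mathcal L+\alpha)u=f$ are the fixed points of the strict contraction $u\mapsto G_\beta(f+(\beta-\alpha)u)$ on $E$. The required bound follows from $\beta\|u-v\|_s\le\|f-g\|_s+(\beta-\alpha)\|u-v\|_s$.

**(P3)** Let $(G_\alpha)_{\alpha>\alpha_0}$ be a linear, positivity preserving resolvent on $\ell^2$ with range in $\mathcal F$ and $(\mathcal L+\alpha)G_\alpha=I$. Suppose $\alpha\|G_\alpha f\|_s\le\|f\|_s$ for $0\le f\in C_c$ and $s\in\{p,q\}$. Then it defines a $(p,q)$-realization.

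To see this, put $G_\alpha f=\lim G_\alpha(f1_{K_n})$ for $0\le f\in E$ and extend linearly. The bounds, the equation and the resolvent identity persist by monotone convergence. Hence $\mathcal D=G_\alpha E$ is independent of $\alpha$, and (P2) applies.

In particular, $G^D$ and $G^N$ define $(p,q)$-realizations for all $p\le q$. These are distinct if $Q^D\ne Q^N$.

## 3. A matrix inequality

Let $F\subset K\subset V$ be finite and $\alpha>0$. Let $\mathcal E_F$ be the sum defining $\mathcal E$, restricted to $x,y\in F$. For a complex matrix $T$ on $K$, let $T^*$ be its adjoint on $\ell^2(K,m)$, and put
$$t_{xy}=\alpha m(x)T_{xy},\qquad R_x(T)=\alpha m(x)\Big(1-\sum_y|T_{xy}|\Big).$$
If $T$ is an $\ell^\infty$-contraction, then $R_x(T)\ge0$.

**Lemma 1.** Let $1\le p<r<\infty$, and let $T$ be a contraction on $\ell^p(K,m)$ and $\ell^\infty(K)$. Suppose $|t_{xy}-b(x,y)|\le\varepsilon$ for distinct $x,y\in F$. With $\gamma=1-p/r$, every $f\in\mathbb C^K$ satisfies
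$$\alpha\operatorname{Re}\langle f-Tf,f^{\langle r-1\rangle}\rangle\ge\frac{\gamma}{3pr}\mathcal E_F(f^{\langle r/2\rangle})+\sum_{x\in F}\big(\gamma R_x(T)-2\varepsilon|F|\big)|f(x)|^r. \tag{6}$$
If $p=1$, then also
$$\alpha\operatorname{Re}\langle f-Tf,f\rangle\ge\mathcal E_F(f)+\sum_{x\in F}\Big(\frac{R_x(T)+R_x(T^*)}2-2\varepsilon|F|\Big)|f(x)|^2. \tag{7}$$

*Proof.* The left side of (7) equals
$$\sum_x\frac{R_x(T)+R_x(T^*)}2|f(x)|^2+\sum_{x,y}\Big(|t_{xy}|\frac{|f(x)|^2+|f(y)|^2}2-\operatorname{Re}\big(t_{xy}f(y)\overline{f(x)}\big)\Big).$$
For $p=1$, all summands are non-negative. Keep those with $x\in F$ in the first sum and those with distinct $x,y\in F$ in the second. Replacing $t_{xy}$ by $b(x,y)$ changes a summand by at most $\varepsilon(|f(x)|^2+|f(y)|^2)$. This proves (7).

For (6), write $f=\sigma|f|$ and define
$$f_z=\sigma|f|^{rz},\qquad g_z=\bar\sigma|f|^{r(1-z)},\qquad \Phi(z)=\sum_xm(x)(f_z-Tf_z)(x)\,g_z(x), \tag{8}$$
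with $f_z=g_z=0$ where $f=0$. The function $\Phi$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1/p$, and $\Phi(1/r)=\langle f-Tf,f^{\langle r-1\rangle}\rangle$. On the line $\operatorname{Re}z=1/p$, Hölder's inequality gives
$$\Big|\sum m\,(Tf_z)g_z\Big|\le\|f_z\|_p\|g_z\|_{p'}=\|f\|_r^r=\sum m f_zg_z .$$
So $\operatorname{Re}\Phi\ge0$ on that line. Let $\mu$ be the harmonic measure of the strip at $1/r$, restricted to the left boundary line. Then
$$\operatorname{Re}\Phi(1/r)\ge\int\operatorname{Re}\Phi(i\tau)\,d\mu(\tau).$$

Evaluating the bounded harmonic function $\xi+i\tau\mapsto e^{i\tau\lambda}\sinh((1/p-\xi)\lambda)/\sinh(\lambda/p)$ at $1/r$ gives
$$\int e^{i\tau\lambda}d\mu(\tau)=\gamma S(\lambda),\qquad S(\lambda)=\frac{\sinh(\gamma\lambda/p)}{\gamma\sinh(\lambda/p)}\in(0,1],\qquad S(0)=1.$$
If $f(x)f(y)\neq0$, put $\lambda_{xy}=r\log|f(y)/f(x)|$ and $\zeta_{xy}=\overline{\sigma(x)}\sigma(y)S(\lambda_{xy})$. Otherwise put $\zeta_{xy}=0$. We obtain
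$$\alpha\operatorname{Re}\Phi(1/r)\ge\gamma\sum_x|f(x)|^r\Big(R_x(T)+\sum_y\big(|t_{xy}|-\operatorname{Re}(t_{xy}\zeta_{xy})\big)\Big).$$
Again all summands are non-negative. Restrict to $F$ as before and replace $t_{xy}$ by $b(x,y)$, at a cost of at most $2\varepsilon$ in each inner summand. Since $\operatorname{Re}\zeta_{xy}$ is symmetric, it remains to prove, with $k=1/(3pr)$, that
$$(|f(x)|^r+|f(y)|^r)(1-\operatorname{Re}\zeta_{xy})\ge k\,|f(x)^{\langle r/2\rangle}-f(y)^{\langle r/2\rangle}|^2 .$$

This is clear if $f(x)f(y)=0$. Otherwise, with $\lambda=\lambda_{xy}$ and $\theta=\operatorname{Re}(\overline{\sigma(x)}\sigma(y))\in[-1,1]$, it reads
$$1-\theta S(\lambda)\ge k\big(1-\theta\operatorname{sech}(\lambda/2)\big).$$
Both sides are affine in $\theta$, and the case $\theta=-1$ holds because $k\le\frac12$.

For $\theta=1$, expand $S$ by the product formula for $\sinh$. Every factor is at most $1$, and keeping only the first gives
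$$1-S(\lambda)\ge\frac{(1-\gamma^2)\lambda^2}{p^2\pi^2+\lambda^2}\ge\frac pr\cdot\frac{8}{p^2\pi^2+8}\min\Big\{1,\frac{\lambda^2}8\Big\}\ge k\min\Big\{1,\frac{\lambda^2}8\Big\}.$$
Finally, $1-\operatorname{sech}(\lambda/2)\le\min\{1,\lambda^2/8\}$. ∎

## 4. Proofs of the inequalities

In this section $\mathcal D$ is a $(p,q)$-realization with $p<q$, and either $q=\infty$ or the graph is locally finite. In both cases dominated convergence gives:

**(∗)** If $(w_n)$ is bounded in $E$, then $(\mathcal Lw_n(x))$ is bounded for each $x$. If also $w_n\to w$ pointwise, then $\mathcal Lw_n\to\mathcal Lw$ pointwise.

Put $J_\alpha f=G_\alpha(\alpha f)$. This map is $1$-Lipschitz in both norms, $J_\alpha0=0$, and
$$\alpha(f-J_\alpha f)=\mathcal LJ_\alpha f. \tag{9}$$

For finite $K$, let $J^K_\alpha f=(J_\alpha f)|_K$, where $f$ is supported in $K$. By Rademacher's theorem, this finite-dimensional map is differentiable almost everywhere. Let $\mathcal T(\alpha,K)$ be the closed convex hull of its derivatives. In the linear case this set is just $\{J^K_\alpha\}$. In all cases it is compact and, by (P1), consists of contractions on complex $\ell^p(K,m)$ and $\ell^q(K,m)$.

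**Lemma 2.** The following hold.

1. For each $f$ supported in $K$ there is $T\in\mathcal T(\alpha,K)$ with $J^K_\alpha f=Tf$.
2. For $x\ne y$, we have $\alpha m(x)T_{xy}\to b(x,y)$ as $\alpha\to\infty$, uniformly in $K\supset\{x,y\}$ and $T\in\mathcal T(\alpha,K)$.
3. If $q=\infty$, then every $T\in\mathcal T(\alpha,K)$ satisfies
$$R_x(T)\ge c_\alpha(x):=\frac{\alpha m(x)c(x)}{\alpha m(x)+d(x)+c(x)}.$$
4. Under the hypotheses of Theorem B, also $R_x(T^*)\ge c_\alpha(x)$.

*Proof.* (1) The derivative of any mollification $\tilde J$ of $J^K_\alpha$ takes values in $\mathcal T(\alpha,K)$. Integration along the segment from $0$ to $f$ gives $\tilde Jf-\tilde J0\in\mathcal T(\alpha,K)f$. This set is compact, so we may remove the mollification.

The remaining estimates survive convex combinations and limits. It therefore suffices to prove them for difference quotients.

(2) Take arbitrary $\alpha_n\to\infty$, $g_n\in E$ and real $t_n\ne0$, and put
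$$w_n=t_n^{-1}\big(J_{\alpha_n}(g_n+t_n1_y)-J_{\alpha_n}g_n\big).$$
This sequence is bounded in $E$, and $\alpha_n(1_y-w_n)=\mathcal Lw_n$. By (∗), $w_n\to1_y$ pointwise. By (∗) again,
$$\alpha_nm(x)w_n(x)\to-m(x)\mathcal L1_y(x)=b(x,y).$$
As the sequences were arbitrary, the convergence is uniform.

(3) For $w=J_\alpha f-J_\alpha g$, equation (9) gives
$$(\alpha m+d+c)(x)\,w(x)=\alpha m(x)(f-g)(x)+\sum_yb(x,y)w(y).$$
Hence $|w(x)|\le\rho(x)\|f-g\|_\infty$, where $\rho=(\alpha m+d)/(\alpha m+d+c)$. Thus $\sum_y|T_{xy}|\le\rho(x)$, which is the claim.

(4) We have $R_x(T^*)=\alpha(m(x)-\|T1_x\|_1)\ge0$, which settles case (a). In case (c), $T=T^*$.

In case (b), put
$$\tau=\frac{\alpha m(x)}{(\alpha m+d+c)(x)},\qquad\psi=\tau(1_x+\alpha^{-1}\mathcal L1_x).$$
Assumption (b) gives $\psi\in E$ and $J_\alpha(g+t\psi)=J_\alpha g+t\tau1_x$. Since $\|\psi-1_x\|_1=\tau d(x)/\alpha$,
$$\|J_\alpha(g+t1_x)-J_\alpha g\|_1\le|t|\tau\big(m(x)+d(x)/\alpha\big)=|t|\rho(x)m(x).$$
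So $\|T1_x\|_1\le\rho(x)m(x)$, as required. ∎

**Proof of (2) and (3).** For $v\in\mathcal D$, the translate $\mathcal D-v$ is again a realization, and translation preserves (a)–(c). So we may assume $u\in\mathcal D$.

Fix a finite set $F$. For finite $K\supset F$, apply (6) to $f=u1_K$ and the matrix from Lemma 2(1). As $K\uparrow V$, we have $f\to u$ and $J_\alpha f\to J_\alpha u$ in $\ell^p$. Both families are bounded in $\ell^q$, so they also converge in $\ell^r$. Therefore
$$\alpha\operatorname{Re}\langle u-J_\alpha u,u^{\langle r-1\rangle}\rangle\ge\frac\gamma{3pr}\mathcal E_F(u^{\langle r/2\rangle})+\sum_{x\in F}\big(\gamma c_\alpha(x)-2\varepsilon_\alpha|F|\big)|u(x)|^r, \tag{10}$$
where $\varepsilon_\alpha\to0$ by Lemma 2(2).

Since $u=J_\alpha(u+\alpha^{-1}\mathcal Lu)$, we have $\alpha\|u-J_\alpha u\|_s\le\|\mathcal Lu\|_s$ for $s\in\{p,q\}$. By (9) and (∗), $\alpha(u-J_\alpha u)\to\mathcal Lu$ pointwise. Being bounded in $\ell^r$, this family converges weakly in $\ell^r$. Letting $\alpha\to\infty$ and then $F\uparrow V$ in (10) proves (2).

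The same argument with (7) and $R_x(T^*)\ge0$ proves (3). ∎

Optimality is proved in Example 3. We also need a dual statement.

**Proposition 3.** Let the graph be locally finite, let $\mathcal D$ be a $(1,q)$-realization, and let $1<r<q$. Then $\mathcal E(u^{\langle r/2\rangle})<\infty$ for all $u\in\mathcal D$.

*Proof.* For $T\in\mathcal T(\alpha,K)$, the adjoint $T^*$ is a contraction on $\ell^{q'}$ and $\ell^\infty$. It also satisfies Lemma 2(2), because $m(x)T^*_{xy}=m(y)\overline{T_{yx}}$.

Apply (6) to $T^*$ and $g=f^{\langle r-1\rangle}$, with exponents $q'<r'$, and discard $R_x(T^*)\ge0$. We have $g^{\langle r'/2\rangle}=f^{\langle r/2\rangle}$ and
$$\operatorname{Re}\langle g-T^*g,g^{\langle r'-1\rangle}\rangle=\operatorname{Re}\langle f-Tf,f^{\langle r-1\rangle}\rangle.$$
The limits taken in the preceding proof now give
$$\frac{r'-q'}{3q'r'^2}\,\mathcal E(u^{\langle r/2\rangle})\le\operatorname{Re}\langle\mathcal Lu,u^{\langle r-1\rangle}\rangle<\infty.\qquad∎$$

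**Proof of Theorem B.** Using Lemma 2(4) in the proof of (3) gives $\operatorname{Re}\langle\mathcal Lu,u\rangle\ge Q^N(u)$.

Now let $u=G_\alpha f$, $u_0=G^D_\alpha f$, $h=u-u_0$ and $k=G^N_\alpha f-u_0$. These functions lie in $D(Q^N)$. By Green's formula, $h$ and $k$ are $Q_\alpha$-orthogonal to $D(Q^D)$. Thus
$$Q_\alpha(u_0)+Q_\alpha(h)=Q_\alpha(u)\le\operatorname{Re}\langle f,u\rangle=Q_\alpha(u_0)+\operatorname{Re}\langle h,f\rangle .$$
Also $\langle h,f\rangle=Q_\alpha(h,G^N_\alpha f)=Q_\alpha(h,k)$. Hence $Q_\alpha(h)\le\operatorname{Re}Q_\alpha(h,k)$, which is equivalent to (4). Cauchy–Schwarz then gives
$$0\le\operatorname{Re}\langle h,f\rangle=\operatorname{Re}Q_\alpha(h,k)\le Q_\alpha(k)=\langle k,f\rangle,$$
which is (5). ∎

## 5. Uniqueness

**Lemma 4.** Let $h\in\mathcal F$ satisfy $(\mathcal L+1)h=0$. If $|h|^r\le g^2$ for some $r\ge1$ and some real $g\in D(Q^D)$, then $h=0$.

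*Proof.* Fix $\varepsilon>0$ and put $w=(|h|-\varepsilon)_+$. From $(m+d+c)(x)|h(x)|\le\sum_yb(x,y)|h(y)|$ we get $(\mathcal L+1)w\le0$. Since $w\le\varepsilon^{1-r}|h|^r$, we may rescale $g$ so that $w\le g^2$.

Let $g_n$ be $g$ minus its $Q_1$-orthogonal projection onto the functions supported in $K_n$. Then $g_n=g$ outside $K_n$, and $(\mathcal L+1)g_n=0$ on $K_n$. Because $g\in D(Q^D)$, we have $Q_1(g_n)\to0$. Finite energy implies $g_n^2\in\mathcal F$, and for $x\in K_n$,
$$-m(x)(\mathcal L+1)(g_n^2)(x)=\sum_yb(x,y)(g_n(x)-g_n(y))^2+(c+m)(x)g_n(x)^2 .$$
The right side is non-negative, and its sum over all $x$ is at most $2Q_1(g_n)$.

Put $\psi=w-g_n^2$ and $U=\{\psi>0\}\subset K_n$. In $\sum_Um\mathcal L\psi$, the edges inside $U$ cancel and all other terms are non-negative. Therefore
$$\|(w-g_n^2)_+\|_1\le\sum_Um(\mathcal L+1)\psi\le2Q_1(g_n)\to0.$$
Since $g_n\to0$ pointwise, $w=0$. As $\varepsilon$ was arbitrary, $h=0$. ∎

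**Proof of the positive assertions of Theorem C.** By (P3), a realization always exists, and there are at least two if $Q^D\neq Q^N$.

Suppose $Q^D=Q^N$. Let $u,v$ belong to two $(p,q)$-realizations and satisfy $(\mathcal L+1)u=(\mathcal L+1)v$. Choose $r\in(p,q)$. If $q=\infty$, use (2). If $p=1$, $c=0$ and the graph is locally finite, use Proposition 3. In either case,
$$g=2^{r/2}\big(|u|^{r/2}+|v|^{r/2}\big)\in D(Q^N)=D(Q^D).$$
Since $|u-v|^r\le g^2$, Lemma 4 gives $u=v$. The two realizations thus have the same $G_1$, and so they coincide. ∎

The negative assertions are proved in Examples 1 and 2.

## 6. Proof of Theorem D

In case (ii), the constants belong to $D(Q^N)=D(Q^D)$, so Lemma 4 implies (i). Assume (i).

*Step 1: bounded functions are dense in $D(Q)$.* We may take $\omega\ge1$. Put $T_t=e^{-t(L+\omega)}$ and $Q^t(f)=t^{-1}\langle f-T_tf,f\rangle$. As $t\downarrow0$, these forms increase to $Q(f)+\omega\|f\|_2^2$, with value $\infty$ outside $D(Q)$.

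Let $\delta=|1/s-1/2|>0$. By duality and interpolation, $T_t$ is a contraction on $\ell^\rho$ whenever $|1/\rho-1/2|\le\delta$. For $f\in C_c$, define $\Phi$ by (8) with $T=T_t$ and $r=2$. Hölder's inequality gives $\operatorname{Re}\Phi\ge0$ on the strip $|\operatorname{Re}z-\frac12|\le\delta$. On its central line,
$$\Phi\big(\tfrac12+\tfrac{i\tau}2\big)=Q^t(f|f|^{i\tau}).$$
Harnack's inequality along a chain of discs centred on this line gives
$$Q^t(f|f|^{i\tau})\le Ce^{C|\tau|}Q^t(f), \tag{11}$$
where $C$ depends only on $\delta$. Approximation by $f1_{K_n}$ extends (11) to $f\in\ell^2$.

Let $f\in D(Q)$, let $0<\varepsilon\le1$, and let $\nu$ be the standard Gaussian measure. The function
$$f_\varepsilon=\int f|f|^{i\varepsilon\tau}\,d\nu(\tau)=f\exp\big(-\tfrac12\varepsilon^2\log^2|f|\big),$$
taken to be zero where $f$ vanishes, is bounded. By Jensen's inequality and (11), $Q^t(f_\varepsilon)\le C'Q^t(f)$ uniformly in $t$ and $\varepsilon$. So $(f_\varepsilon)$ is bounded in $D(Q)$. It converges to $f$ in $\ell^2$ as $\varepsilon\to0$, hence weakly in $D(Q)$. The subspace $D(Q)\cap\ell^\infty$ is therefore weakly dense, and thus dense.

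*Step 2: $C_c$ is dense in $D(Q)$.* Give $D(Q)$ the inner product $Q+\langle\cdot,\cdot\rangle$. Let $H$ be the projection onto $C_c^\perp$, and $P_n$ the projection onto the functions supported in $K_n$.

For bounded $f\in D(Q)$, the function $f_n=f-P_nf$ equals $f$ outside $K_n$ and satisfies $(\mathcal L+1)f_n=0$ on $K_n$. The maximum principle gives $\|f_n\|_\infty\le\|f\|_\infty$. Hence $Hf=\lim f_n$ is bounded. By (C) it solves $(\mathcal L+1)Hf=0$, so $Hf=0$.

Step 1 now gives $H=0$. Since $Q$ and $Q^D$ agree on $C_c$, we conclude that $Q=Q^D$. ∎

*Failure for $s=2$.* Take $V=\mathbb N_0$, $b(n,n+1)=1$ and $c(n)=m(n)=2^{-n}$. All solutions of $(\mathcal L+1)h=0$ are multiples of the one given by
$$h(0)=1,\qquad\delta_n:=h(n+1)-h(n)=\sum_{j\le n}2^{1-j}h(j).$$
We have $\delta_{n-1}\le\delta_n\le(1+2^{1-n}(n+1))\delta_{n-1}$, so $h$ grows linearly. It is unbounded, has infinite energy, and lies in $\ell^2$.

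By [HKLW, §6], conditions (i) and (ii) hold, but $\mathcal L|_{C_c}\ge1$ is not essentially self-adjoint. Its Krein extension is a non-negative self-adjoint restriction of $\mathcal L$ different from the Dirichlet Laplacian.

## 7. Sharpness

All graphs in this section are connected and locally finite. We use real scalars; (P1) gives the complex versions.

### A construction by forms

Let $W\supset C_c$ be a Hilbert space continuously embedded in $\ell^2\cap\ell^\infty$ and stable under $u\mapsto u_\pm$. Let $a$ be a bounded bilinear form on $W$ such that $a_\alpha=a+\alpha\langle\cdot,\cdot\rangle$ is coercive for large $\alpha$, and
$$a(u,\varphi)=\langle\mathcal Lu,\varphi\rangle\quad(\varphi\in C_c),\qquad a(u_+,u_-)\le0. \tag{12}$$
The Lax–Milgram theorem defines a resolvent by $a_\alpha(G_\alpha f,v)=\langle f,v\rangle$ for $v\in W$. It satisfies $(\mathcal L+\alpha)G_\alpha=I$. Testing with $(G_\alpha f)_-$ shows that it is positivity preserving.

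Moreover, $G_\alpha C_c$ is dense in $W$. Indeed, every continuous functional on $W$ has the form $a_\alpha(\cdot,v)$, and it vanishes on $G_\alpha C_c$ only if $v=0$.

A *fast ray* is a copy of $\mathbb N_0$ with $b(n,n+1)=4^n$. On it, put $e_n(u)=\sum_{j\ge n}4^j(u(j+1)-u(j))^2$. If $e_0(u)<\infty$, then $u_\infty=\lim u(n)$ exists, and Cauchy–Schwarz gives
$$|u(n)-u_\infty|\le2^{1-n}e_n(u)^{1/2}. \tag{13}$$
If also $u_\infty=0$, then
$$e_0(u1_{\{j>n\}})=4^nu(n+1)^2+e_{n+1}(u)\le2e_{n+1}(u)\to0. \tag{14}$$

### Examples 1 and 2: the range of exponents

Fix $2\le q<\infty$. The constant $k>0$ below will be chosen large in terms of $q$.

**Example 1.** Take a fast ray with $m(n)=2^{-n}$ and $c(n)=1$. Let $e=e_0$, let $W=\{u:e(u)<\infty\}$, and define
$$a(u,v)=e(u,v)+\sum_nu(n)\big(v(n)-v_\infty\big)+ku_\infty v_\infty .$$

**Example 2.** Take two fast rays, with vertices $n$ and $n'$, joined by edges $b(n,n')=1$. Let $c=0$, $m(n)=2^{-n}$ and $m(n')=1$. Let $e$ be the sum of the two ray energies, and let $u_\infty=\lim u(n)$. On $W=\{u:e(u)<\infty,\ u(n')\to0\}$, define
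$$a(u,v)=e(u,v)+\sum_n\Big[\big(u(n)-u(n')\big)\big(v(n)-v(n')\big)-u_\infty v_\infty\Big]+ku_\infty v_\infty .$$

In both examples put $\|u\|_W^2=e(u)+u_\infty^2$. By (13), $W$ embeds in $\ell^2\cap\ell^\infty$ and $a$ is bounded. Both conditions in (12) hold by inspection.

*Both graphs satisfy $Q^D=Q^N$.* Every $u\in D(Q^N)$ tends to zero along each ray. In Example 1 this follows from $\mathcal C(u)<\infty$. In Example 2 it follows from $\sum u(n')^2<\infty$ and $\sum(u(n)-u(n'))^2<\infty$. By (14), the finite truncations of $u$ converge to $u$ in form norm.

*Coercivity and contractivity.* Let $s\in\{2,q\}$, $0\neq u\in W$ and $v=u^{\langle s/2\rangle}$. The functions $v$ and $u^{\langle s-1\rangle}$ belong to $W$, since $u$ is bounded. Normalize $u$ so that $\|v\|_W=1$. The elementary Stroock–Varopoulos inequality, which is Cauchy–Schwarz applied to $\int|t|^{s/2-1}dt$, gives
$$e(u,u^{\langle s-1\rangle})\ge\beta\, e(v),\qquad\beta=4(s-1)/s^2\le1.$$

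Let $A_n$ be the $n$-th term of the series in $a(u,u^{\langle s-1\rangle})$. In both examples $A_n\ge-|u_\infty|^s=-v_\infty^2$. On bounded sets, $u$ and $u^{\langle s-1\rangle}$ are Hölder functions of $v$ of order $2/s$. So (13), applied to $v$, also gives $|A_n|\le C_s2^{-2n/s}$.

Choose $M$, depending only on $s$, so that $\sum_{n\ge M}|A_n|\le\beta/2$. For $k\ge M+1$,
$$a(u,u^{\langle s-1\rangle})\ge\beta e(v)+(k-M)v_\infty^2-\beta/2\ge\beta/2 .$$
Take $k$ large enough for both values of $s$. The case $s=2$ shows that $a$ is coercive. Testing the equation for $u=G_\alpha f$ with $u^{\langle q-1\rangle}$ gives $\alpha\|G_\alpha f\|_q\le\|f\|_q$ for $f\in C_c$.

*The resolvents differ from $G^D$.* By density, for every $\alpha>0$ some element of $G_\alpha C_c$ has $u_\infty\ne0$. This element is not in $D(Q^N)$.

*Consequences of Example 1.* For $0\le f\in C_c$ and $u=G_\alpha f$, testing with $1\in W$ gives $ku_\infty+\alpha\|u\|_1=\|f\|_1$. By interpolation, $\alpha G_\alpha$ is contractive on $\ell^s$ for all $s\in[1,q]$. Since $q$ can be arbitrarily large, (P3) shows that $\mathrm U$ fails for every pair of finite exponents.

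The same graph disproves $\mathrm U(\infty,\infty)$. We use the analogue of Doob's instantaneous return condition:
$$\mathcal D=\{u\in W:\mathcal Lu\in\ell^\infty,\ u_\infty=u(0)\}.$$
For $u\in\mathcal D$, the function $|u|$ attains its supremum at a vertex. Hence $\alpha\|u\|_\infty\le\|(\mathcal L+\alpha)u\|_\infty$.

Since $G_\alpha\neq G^D_\alpha$, there is a nonzero $h\in W\subset\ell^1\cap\ell^\infty$ with $(\mathcal L+\alpha)h=0$. The last estimate forces $h_\infty\neq h(0)$. So for each $f\in\ell^\infty\subset\ell^2$, some $G^D_\alpha f+th$ lies in $\mathcal D$. Thus $\mathcal D$ is an $(\infty,\infty)$-realization. It does not contain $G^D_\alpha1_0$, which is positive at $0$ and has limit zero. This completes Theorem C(1).

*Consequences of Example 2.* Here $a$ is symmetric, so by duality and interpolation $\alpha G_\alpha$ is contractive on $\ell^s$ for all $s\in[q',q]$. Thus $\mathrm U$ fails for every pair of exponents in $(1,\infty)$, even with $c=0$. This completes Theorem C(2).

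The form $a$ is closed, non-negative and satisfies (C). So the summability assumption in Theorem D(ii) cannot be dropped. Since $W\not\subset D(Q^N)$, the example also shows that (1) fails for self-adjoint, positivity preserving realizations if $\ell^\infty$-contractivity is replaced by $\ell^q$-contractivity for any finite $q$.

### Example 3: the coefficient of the killing term

Fix $1\le p<r<\infty$ and $M\in\mathbb N$. Take $M$ fast rays with $m(n)=2^{-n}$ and no killing. Join their initial vertices, by edges of weight $M^{-2}$, to a vertex $o$ with $m(o)=c(o)=1$.

Let $W=D(Q^N)$. Write $u_0=u(o)$, and let $u_j$ be the limit of $u$ along the $j$-th ray. Define
$$a(u,v)=Q^N(u,v)+p\sum_{j=1}^M(u_j-u_{j-1})v_j .$$
This form is bounded and satisfies (12). Since $a(u,u)\ge Q^N(u)-\frac p2u_0^2$, the form $a_\alpha$ is coercive for large $\alpha$.

Let $0\le f\in C_c$, $u=G_\alpha f$ and $s>p$. Test with $(u+\varepsilon)^{s-1}\in W$, discard the non-negative edge terms, and let $\varepsilon\downarrow0$. This gives
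$$\alpha\|u\|_s^s+u_0^s+p\sum_j(u_j-u_{j-1})u_j^{s-1}\le\|f\|_s\|u\|_s^{s-1}.$$
By convexity, $(u_j-u_{j-1})u_j^{s-1}\ge(u_j^s-u_{j-1}^s)/s$. The second and third terms on the left therefore sum to at least $(1-p/s)u_0^s\ge0$. Thus $\alpha\|u\|_s\le\|f\|_s$. Letting $s\downarrow p$ and $s\to\infty$, we obtain a $(p,\infty)$-realization by (P3).

Let $w(o)=1$, and let $w=1-j/(M+1)$ on the $j$-th ray. Choose $u^{(i)}\in G_\alpha C_c$ converging to $w$ in $W$, and hence uniformly. Since $\inf w>0$, the functions $(u^{(i)})^{\langle r-1\rangle}$ are eventually bounded in $W$ and converge weakly to $w^{r-1}$. Therefore
$$\langle\mathcal Lu^{(i)},(u^{(i)})^{\langle r-1\rangle}\rangle=a\big(u^{(i)},(u^{(i)})^{\langle r-1\rangle}\big)\longrightarrow a(w,w^{r-1}),$$
while $\mathcal C((u^{(i)})^{\langle r/2\rangle})\to1$. Finally,
$$a(w,w^{r-1})\le1+\frac1M-\frac p{M+1}\sum_{j=1}^M\Big(1-\frac j{M+1}\Big)^{r-1}\longrightarrow1-\frac pr\qquad(M\to\infty).$$
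So the coefficient $1-p/r$ in (2) cannot be increased, even if the term containing $\mathcal E$ is omitted. Taking $p=1$ and $r=2$ gives the same conclusion for (3). This completes Theorem A. ∎
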